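# The giant component of the bipartite configuration model with arbitrary degrees: size and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the size and the fluctuations of the giant component of the bipartite configuration model, and hence of random intersection graphs with communities, without convergence or moment assumptions on the degrees. The law of large numbers holds whenever one explicit parameter $K$ diverges. This includes barely supercritical and almost 2-regular sequences. When the giant misses a positive fraction of the edges, its surplus is always asymptotically normal, and so is its size under a variance condition of best possible order. For the ordinary configuration model this answers two questions of van der Hofstad, Janson and Luczak: the barely supercritical surplus always satisfies a central limit theorem, while the size does so under a mild condition but can have a Poisson limit.

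## 1. Introduction

Let $V=V_1\sqcup V_2$, with degrees $d_v\ge1$ summing to $h$ on each side. The *bipartite configuration model* (BCM) matches the half-edges of $V_1$ uniformly with those of $V_2$. The components of the *random intersection graph with communities* (RIGC) of [HKV] are the intersections of the BCM components with $V_1$. If all degrees in $V_2$ equal 2, the BCM is the ordinary configuration model (CM) on $V_1$ with every edge subdivided.

All limits are along a sequence of degree sequences, and "whp" means with probability tending to 1. A component $C$ has $e(C)$ edges and surplus $\operatorname{sp}(C)=e(C)-|C|+1$. Let $C_1,C_2$ be the two components with the most edges.

### Previous results

Van der Hofstad, Komjáthy and Vadon [HKV] assume the following.

**(H)** The two empirical degree distributions converge, together with their means, to the laws of $\mathsf D^{(1)},\mathsf D^{(2)}$. These have finite means and are not both identically 2.

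They find the size of the largest component up to an error $o_P(h)$. Gamarnik and Misra [GM] and Maitra [M] prove first-order results for multipartite models under second moment assumptions. Clancy [C] treats the critical window of the BCM. For the binomial bipartite graph, Shabanov and Zakharov [SZ] recently proved a central limit theorem (CLT). I know of no CLT and no barely supercritical result for the giant of the general BCM.

More is known in the unipartite case.

- Joos, Perarnau, Rautenbach and Reed [JPRR] decide the existence, though not the size, of a linear component in simple graphs with arbitrary degrees.
- In the strictly supercritical CM, Ball and Neal [BN] found the variance of the giant. Barbour and Röllin [BR] and Janson [J1] proved the CLT.
- In the barely supercritical CM, Riordan [R] proved CLTs for size and surplus when degrees are bounded.
- For unbounded degrees, van der Hofstad, Janson and Luczak [HJL] proved the barely supercritical law of large numbers. In their discussion they suggest a CLT for the size as a conjecture, and ask about a CLT for the surplus.

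### New results

Write $j'=3-j$ and
$$F_j(z)=\frac1h\sum_{v\in V_j}d_v\bigl(1-(1-z)^{d_v-1}\bigr).$$
Let $(u_1,u_2)$ be the largest solution in $[0,1]^2$ of $u_{j'}=F_j(u_j)$, $j=1,2$. For $v\in V_j$ put
$$x_j=1-u_j,\quad D_v=d_vu_j,\quad p_v=x_j^{d_v},\quad k_v=D_v\,\mathbb P\bigl(\mathrm{Bin}(d_v-1,u_j)\ge2\bigr).$$
Set
$$p=x_1x_2,\qquad m=h(1-p),\qquad K_j=\sum_{v\in V_j}k_v,\qquad K=K_1+K_2.$$
The branching process heuristic predicts $m$ edges in the giant and $K$ half-edges in its kernel.

A *weight* is a real vector $\omega$ with $|\omega_v|\le d_v$. Put
$$\omega(C)=\sum_{v\in C}\omega_v,\qquad \mu(\omega)=\sum_v\omega_v(1-p_v).$$
Weights can count the vertices on either side, the vertices of a given degree, or the edges.

**Theorem 1 (size).** Let $\omega$ be any weight.

(a) If $K\to\infty$, then $\omega(C_1)=\mu(\omega)+o_P(m)$ and $e(C_2)=o_P(m)$.

(b) If $\max_v d_v=o(h)$ and $\sum_{d_v\ne2}d_v\to\infty$, then $\omega(C_1)=\mu(\omega)+o_P(h)$ and $e(C_2)=o_P(h)$.

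Part (b) contains the main theorem of [HKV], in both phases. It also covers the case $\mathsf D^{(1)}=\mathsf D^{(2)}=2$ excluded there, provided $\sum_{d_v\neq 2}d_v\to\infty$. Neither hypothesis of (b) can be dropped: consider two stars with $h/2$ leaves each, or the 2-regular case (see [JL]).

For $K,p>0$ define
$$\nu_j=\frac1{hp}\sum_{v\in V_j}d_v(d_v-1)p_v,\qquad \bar\omega_j=\frac1{hp}\sum_{v\in V_j}\omega_vd_vp_v.$$
We shall see that $\nu_1\nu_2<1$. Let $\lambda_1,\lambda_2$ solve $\lambda_{j'}=\bar\omega_j+\nu_j\lambda_j$. Put $\lambda=\lambda_1+\lambda_2$ and $c_v=\omega_v+\lambda_jd_v$ for $v\in V_j$, and let
$$\sigma^2(\omega)=\sum_vc_v^2\,p_v(1-p_v)-\lambda^2hp(1-p).\tag{1}$$

**Theorem 2 (fluctuations).** Suppose $K\to\infty$ and $\liminf p>0$.

(a) For every weight, $\omega(C_1)=\mu(\omega)+O_P(m/\sqrt K)$. Also $e(C_2)=O_P(m/\sqrt K)$.

(b) Put $\mu_{\rm sp}=m-\sum_v(1-p_v)$ and $\sigma^2_{\rm sp}=\sum_vp_v(1-p_v)-hp(1-p)$. Both are of order $K$, and
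$$\frac{\operatorname{sp}(C_1)-\mu_{\rm sp}}{\sigma_{\rm sp}}\Rightarrow\mathcal N(0,1).$$

(c) If $\sigma(\omega)\gg (m/K)\log K$, then
$$\frac{\omega(C_1)-\mu(\omega)}{\sigma(\omega)}\Rightarrow\mathcal N(0,1).$$
This can fail when $\sigma(\omega)\asymp(m/K)\log K$.

In both corollaries $\omega$ is the indicator of $V_1$.

**Corollary 3.** Assume (H), that the limit is supercritical, and that $\mathbb P(\mathsf D^{(1)}=1)+\mathbb P(\mathsf D^{(2)}=1)>0$. The largest RIGC component $\mathscr C$ satisfies
$$\frac{|\mathscr C|-\mu(\omega)}{\sqrt{|V_1|}}\Rightarrow\mathcal N(0,\varsigma^2),\qquad \varsigma^2=\lim\frac{\sigma^2(\omega)}{|V_1|}\in(0,\infty).$$

No second moment is needed. The condition on degree 1 says exactly that the giant has limiting density less than 1.

Now consider the CM on $n$ vertices. Let $\mathsf D_n$ be the degree of a uniform vertex, $\varepsilon=\mathbb E[\mathsf D_n(\mathsf D_n-2)]/\mathbb E\mathsf D_n$, and $\rho=u_1=u_2$. The barely supercritical assumptions of [HJL] are:

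**(B)** $\mathsf D_n\Rightarrow\mathsf D$ with $\mathbb P(\mathsf D\notin\{0,2\})>0$; $\ \mathbb E\mathsf D_n^2=O(1)$; and $n^{-1/3}(\mathbb E\mathsf D_n^3)^{2/3}\ll\varepsilon\ll1$.

**Corollary 4.** Assume (B). The following hold for the CM and for the uniform simple graph with the given degrees.

(a) The surplus of the giant satisfies the CLT of Theorem 2(b).

(b) Its number of vertices satisfies the CLT of Theorem 2(c) if, for some fixed $A$,
$$\Gamma:=\sum_{v\in V_1:\ \rho d_v\le A}(\rho d_v)^3\gg\log^2K.$$
This holds if $\mathbb E\mathsf D_n^3=O(1)$, or if $\rho\max_vd_v=O(1)$. It also holds for power laws with exponent $\beta\in(2,3)$, in the sense that $\mathbb P(\mathsf D_n>k)=O(k^{-\beta})$ uniformly and $\mathbb P(\mathsf D_n>a/\rho)\ge a\rho^\beta$ for some fixed $a>0$.

(c) For some sequences satisfying (B), the number of vertices, centred and scaled, converges in law to $1-\mathrm{Poisson}(1)$.

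### Method

We use a continuous-time exploration, as in [JL, HKV], and a martingale CLT, as in [R]. The size-biased order of components goes back to Aldous [A]. The main new step is to give each side its own clock and keep the two clocks level. The fluctuations then split into two sums of independent processes and a martingale counting cycles. All three are controlled by $K$ alone.

## 2. Deterministic estimates

We write $a\lesssim b$ for $a=O(b)$. Put $H=hu_1u_2$, $\bar u=u_1+u_2$ and
$$X_j(s)=1-u_js,\qquad \pi=X_1X_2,\qquad q=-\pi'=u_1X_2+u_2X_1.$$
In formulas involving $v$, the index $j$ is the side of $v$. The definitions give
$$\sum_{v\in V_j}d_vp_v=hp,\qquad K_j=H-hu_j^2F_j'(u_j)\le H\le m,\qquad h\bar u/2\le m\le h\bar u.\tag2$$
For $d_v\ge3$ we have
$$k_v\asymp\min(D_v,D_v^3).\tag3$$
For the lower bound, split the $d_v-1$ trials into two halves and require a success in each.

Call $v$ *heavy* if $D_v>32$, and *light* otherwise. By (3), $\sum_{\rm heavy}D_v\lesssim K$.

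Define
$$\varphi_v(s)=D_v\bigl[1-X_j(s)^{d_v-1}-s(1-x_j^{d_v-1})\bigr],\qquad \varphi_j(s)=\sum_{v\in V_j}\varphi_v(s)=hu_jF_j(u_js)-Hs.$$
On $[0,1/u_j]$ the function $\varphi_v$ is concave and $\varphi_v(s)/s$ is convex. Both vanish at 1 with derivative $-k_v$. Hence
$$k_vs(1-s)\le\varphi_v(s)\le k_v(1-s).\tag4$$

Let $\ell_j$ be the fraction of the half-edges of $V_j$ that lie at vertices of degree 2. Set
$$g_v=u_{j'}\ \ (d_v=1),\qquad g_v=|u_1-u_2|\ \ (d_v=2),\qquad g_v=D_v+u_{j'}\ \ (d_v\ge3).$$

**Lemma 5.** With absolute constants,
$$\ell_ju_j\le u_{j'},\qquad H|u_1-u_2|\lesssim K,\qquad Hu_{j'}(1-\ell_j)\lesssim K,\qquad\sum_{\rm light}D_vg_v^2\lesssim K.$$

*Proof.* Write $u=u_j$, $w=u_{j'}$ and $z=h^{-1}\sum_{v\in V_j,\,d_v\ge3}d_v\min(1,D_v)$. From $w=F_j(u)$ we get
$$\ell_ju\le w\le\ell_ju+z.$$
By (3), Cauchy–Schwarz and $\min(1,D_v)\ge u$,
$$K_j\gtrsim hu\max(z^2,uz)\ge huz(u+z)/2\ge Hz/2.$$
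Since $w-u\le z$, this and its mirror image give the second claim. The third follows from $w(1-\ell_j)\le2|u-w|+z$.

In the last sum, the vertices of degree 2 in $V_j$ contribute $hu\ell_j(u-w)^2\le H|u-w|$, because $u\ell_j\le\min(u,w)$. The remaining terms are bounded using (3) and the third claim. ∎

## 3. Independent waking times

In Sections 3–5 we assume $K\to\infty$. Fix an arbitrary sequence $R\to\infty$ with $R\le\log K$. Write $Y\preceq a$, or $Y=O_R(a)$, if $|Y|\le R^Ca$ whp for some constant $C$. If $Y$ does not depend on $R$ and this holds for every such $R$, then $Y=O_P(a)$.

We use a horizon $T$ in one of two regimes.

- **Regime I:** $\liminf p>0$ and $T=1+R/\sqrt K$.
- **Regime II:** $p\to0$ and $T=1-\eta$, with $\eta\in(0,1/4)$ fixed.

In both regimes $X_1,X_2$ are bounded away from zero on $[0,T]$. Implicit constants may depend on this bound. Estimates for processes are uniform in time.

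Let $T_v$ be independent, with $\mathbb P(T_v>s)=X_j(s)^{d_v}$. The martingales
$$N_v(s)=1_{\{T_v\le s\}}-\int_0^{s\wedge T_v}\frac{D_v}{X_j(t)}\,dt$$
satisfy
$$\int_0^\alpha\Bigl(\frac{X_j(\alpha)}{X_j(s)}\Bigr)^{d_v}dN_v(s)=X_j(\alpha)^{d_v}-1_{\{T_v>\alpha\}}.\tag5$$

For deterministic kernels $\kappa_v(\gamma,s)$ write
$$\mathcal I_j[\kappa](\gamma,\alpha)=\sum_{v\in V_j}\int_0^\alpha\kappa_v(\gamma,s)\,dN_v(s).$$
Let $\partial$ denote the derivative in $\gamma$. By Doob's inequality,
$$\mathbb E\sup_{\alpha\le T}\mathcal I_j[\kappa](\gamma,\alpha)^2\le4\sum_{v\in V_j}\mathbb E[\kappa_v(\gamma,T_v)^2;\,T_v\le T].\tag6$$
For $\gamma,\gamma_0$ in an interval $W$,
$$|\mathcal I_j[\kappa](\gamma,\alpha)-\mathcal I_j[\kappa](\gamma_0,\alpha)|\le\int_W\sup_{\alpha'\le T}|\mathcal I_j[\partial\kappa](t,\alpha')|\,dt.\tag7$$
Symmetrization, followed by Doob's inequality conditionally on the $T_v$, gives for constants $w_v$
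$$\mathbb E\sup_{\alpha\ge\alpha_0}\Bigl|\sum_vw_v\bigl(1_{\{T_v>\alpha\}}-\mathbb P(T_v>\alpha)\bigr)\Bigr|^2\le16\sum_vw_v^2\,\mathbb P(T_v>\alpha_0).\tag8$$
We also use Lenglart's inequality: a square-integrable martingale that starts at 0 and has predictable variation $O_P(a)$ is uniformly $O_P(\sqrt a)$.

Our basic kernel is
$$r_v(\gamma,s)=\Bigl(\frac{X_j(\gamma)}{X_j(s)}\Bigr)^{d_v}-\frac{\pi(\gamma)}{\pi(s)}=\frac{\pi(\gamma)}{\pi(s)}\Bigl(e^{-\int_s^\gamma\psi_v}-1\Bigr),\qquad\psi_v=\frac{(d_v-1)u_j}{X_j}-\frac{u_{j'}}{X_{j'}}.$$
If $d_v=2$ then $\psi_v=(u_j-u_{j'})/\pi$. Thus $|\psi_v|+|\psi_v'|\lesssim g_v$ for all $v$, and
$$|r_v|+|\partial r_v|+|\partial^2r_v|\lesssim g_v\qquad\text{for light }v.\tag9$$
Define
$$U_j(\alpha)=\mathcal I_j[r](\alpha,\alpha),\qquad Q_j(\alpha)=\varphi_j(\alpha)-\mathcal I_j[\partial r](\alpha,\alpha).$$

**Lemma 6.**

(a) On $[0,T]$, $U_j=O_P(\sqrt K)$ and $Q_j=O_P(K)$.

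(b) On $[1/32,T]$, $Q_j=\varphi_j+O_P(\sqrt K)$.

(c) On $[0,T]$, $Q_j(\alpha)\ge K_j\alpha(1-\alpha)-O_P(\sqrt K)$.

*Proof.* We have $\mathbb P(T_v\le T)\le TD_v$. So the light vertices contribute $O_P(\sqrt K)$ to $U_j$ and to $Q_j-\varphi_j$, by (6), (7), (9) and Lemma 5.

There are $O(K)$ heavy vertices, so by (6) their terms involving $\pi$ also contribute $O_P(\sqrt K)$. By (5), the remaining parts of $U_j$ and $Q_j-\varphi_j$ are
$$\sum_{\rm heavy}\bigl(X_j(\alpha)^{d_v}-1_{\{T_v>\alpha\}}\bigr)\quad\text{and}\quad\frac1{X_j(\alpha)}\sum_{\rm heavy}D_v\bigl(X_j(\alpha)^{d_v}-1_{\{T_v>\alpha\}}\bigr),$$
with sums over $V_j$. The first is $O_P(\sqrt K)$ by (8). The second is always $O(K)$. For $\alpha\ge1/32$ it is $O_P(\sqrt K)$ by (8), since $D_v^2e^{-D_v/32}$ is bounded. This proves (a) and (b), and with (4) it proves (c) for $\alpha\ge1/32$.

Now let $\alpha\le1/32$. Put $\Lambda=\sum_{\rm heavy}D_v$ and $G(\alpha)=\sum_{\rm heavy}D_v1_{\{T_v\le\alpha\}}$. Since $1/X_j(\alpha)\le1+2\alpha$, the decomposition above gives
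$$Q_j(\alpha)\ge\sum_{\rm light}\varphi_v(\alpha)+G(\alpha)-3\alpha\Lambda-O_P(\sqrt K).$$
By (4) and $k_v\le D_v$, it suffices to prove $G(\alpha)\ge4\alpha\Lambda-O_P(\sqrt\Lambda)$. We may assume $\Lambda>0$.

We have $\mathbb EG(\alpha)\ge\Lambda(1-e^{-32\alpha})\ge16\alpha\Lambda$. Also $\operatorname{Var}G(\alpha)\le\mathbb EG(\alpha)/\alpha$, because $D_ve^{-D_v\alpha}\le1/\alpha$. By Chebyshev's inequality,
$$\mathbb P\bigl(G(\alpha)<8\alpha\Lambda\bigr)\le\frac1{4\alpha^2\Lambda}.$$
Sum this over the points $\alpha=2^{-i}\ge y/\sqrt\Lambda$, $i\ge5$, and use that $G$ is increasing. With probability at least $1-y^{-2}$ we get $G(\alpha)\ge4\alpha\Lambda-8y\sqrt\Lambda$ for all $\alpha\le1/32$. ∎

## 4. The exploration

Each vertex is asleep or awake, and initially all are asleep. An unpaired half-edge at an awake vertex is *active*. Let $A_j$ be the number of active half-edges on side $j$, and let $L$ be the number of unpaired half-edges on either side. The process is *idle* when $A_1=A_2=0$.

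There are two clocks $\alpha_1,\alpha_2$, both starting at 0. Clock $j$ is *allowed* if $A_{j'}>0$ or the process is idle. If only one clock is allowed, it runs. If both are allowed, the smaller runs, and both run when they are equal. A running clock has unit speed.

Each unpaired half-edge on side $j$ rings at rate $u_j/X_j(\alpha_j)$ per unit of $\alpha_j$, using independent Poisson processes. When a half-edge rings, its vertex wakes if it was asleep. Moreover:

- If the process was idle, no pairing is made, and the vertex is called a *root*.
- Otherwise the half-edge is paired with the first active half-edge on the other side. If its vertex was already awake, the new edge is a *back edge*.

We stop at the time $\zeta$ when $\max(\alpha_1,\alpha_2)=T$, and complete the matching uniformly.

Each partner is uniform among the available ones, so this generates the BCM. Components are explored one at a time, and the surplus of a component is its number of back edges. A vertex $v\in V_j$ wakes when $\alpha_j$ reaches $T_v$, where the $T_v$ are as in Section 3.

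From now on $X_j$ without an argument means $X_j(\alpha_j)$. Put $\Pi=X_1X_2$ and $\Delta=\alpha_1-\alpha_2$. The clock rule has the following consequence, together with its mirror image:
$$\text{while }\Delta\ge0,\text{ it can increase only when }A_1=0.\tag{10}$$

Let $Z$ count back edges. Its compensator is $\int(a_1\,d\alpha_1+a_2\,d\alpha_2)$, where $a_j=u_jA_j/X_j$. Let $\tilde Z$ be $Z$ minus its compensator. Let $I_0$ count roots, and let $I$ be the sum of $1/\Pi$ over the times at which roots were created. Then $I\asymp I_0$.

Every ring lowers $L/\Pi-I$ by $1/\Pi$. Between rings this quantity grows at $1/\Pi$ times the total ringing rate. Therefore
$$L=\Pi\,(h+M+I),\qquad M=M_0+M_1+M_2+M_3,\tag{11}$$
where the $M_i$ are the martingales
$$M_0=-\int\frac{d\tilde Z}\Pi,\qquad M_j=-\sum_{v\in V_j}\int_0^{\alpha_j}\frac{dN_v}\pi\quad(j=1,2),$$
$$M_3=\sum_v\int\Bigl(\frac1{\pi(\alpha_j)}-\frac1\Pi\Bigr)dN_v(\alpha_j).$$
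Note that $|\Pi-\pi(\alpha_j)|\le u_{j'}|\Delta|$. So
$$\langle M\rangle\lesssim m,\qquad\langle M_j\rangle\lesssim hu_j\ \ (j=1,2),\qquad\langle M_3\rangle\lesssim H\sup\Delta^2.\tag{12}$$

Substituting (5) and (11) into $A_1=L-\sum_{v\in V_1}d_v1_{\{T_v>\alpha_1\}}$ gives
$$a_1=Q_1(\alpha_1)+H\Delta+u_1X_2(M+I)-q(\alpha_1)M_1,\tag{13}$$
and symmetrically for $a_2$, with $-\Delta$ in place of $\Delta$. Likewise $Z=h-L-\#\{\text{awake vertices}\}+I_0$ gives
$$Z=\chi(\alpha_1,\alpha_2)-\sum_j\bigl[U_j(\alpha_j)+(\Pi-\pi(\alpha_j))M_j\bigr]-\Pi(M_0+M_3)+I_0-\Pi I.\tag{14}$$
Here
$$\chi(\alpha_1,\alpha_2):=h(1-\Pi)-\sum_v(1-X_j^{d_v})=\int_0^{\alpha_1}\varphi_1+\int_0^{\alpha_2}\varphi_2+\frac{H\Delta^2}2,\tag{15}$$
where the last equality is checked by differentiating.

**Lemma 7.** Put $\hat q=u_1X_2+u_2X_1\asymp\bar u$. Up to time $\zeta$,
$$\Delta=O_P(R/\sqrt H),\quad M_0=O_P(\sqrt K),\quad a_1+a_2=O_P(K),\quad\bar uI=O_P(R\sqrt K).$$
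While both clocks are at most 1, we have $\bar uI=O_P(\sqrt K)$. Moreover,
$$a_1+a_2=Q_1(\alpha_1)+Q_2(\alpha_2)+\hat q\,(M_0+I)+O_P(R),\tag{16}$$
$$Z=\chi(\alpha_1,\alpha_2)-U_1(\alpha_1)-U_2(\alpha_2)-\Pi M_0+O(\bar uI_0)+O_P(R).\tag{17}$$

*Proof.* **Crude bounds.** Every awake vertex, except possibly the current root, has a paired half-edge. So $A_j\le1+\sum_{v\in V_j}(d_v-1)1_{\{T_v\le T\}}$, and
$$\mathbb E\sup a_j\lesssim1+\sum_{v\in V_j}D_v(1-x_j^{d_v-1})=1+H.$$
Hence $M_0=O_P(\sqrt H)$. By (12), $M_3$, $u_2M_1$ and $u_1M_2$ are also $O_P(\sqrt H)$. The total coefficient of $M_1$ in (13) is $u_1X_2-q(\alpha_1)=O(u_2)$. Thus
$$a_1=Q_1(\alpha_1)+H\Delta+u_1X_2I+O_P(\sqrt H).$$

**The clocks stay level.** Apply this when $A_1=0$, using $I\ge0$ and Lemma 6(c). By (10), at all times
$$H\Delta\le K_1T(T-1)_++O_P(\sqrt H).\tag{18}$$
With the mirror bound, this gives $\Delta=O_P(R/\sqrt H)$. By (12), $M_3$ and $u_{j'}\Delta M_j$ are then $O_P(R)$.

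Adding (13) to its mirror image now gives (16), since $|\hat q-q(\alpha_j)|=u_1u_2|\Delta|$. Each root contributes $O(\bar u)$ to $I_0-\Pi I$, so (14) gives (17).

**The remaining bounds.** Just before a root is created, the left side of (16) is zero. By Lemma 6(c), at any time $\theta$,
$$\bar uI(\theta)\lesssim K\bigl(\max_j\alpha_j(\theta)-1\bigr)_++O_P(\sqrt K)+\sup_{[0,\theta]}|M_0|.\tag{19}$$
Until $|M_0|$ first reaches $K$, (16), (19) and Lemma 6(a) give $a_1+a_2=O_P(K)$. Up to that stopping time $\langle M_0\rangle=O_P(K)$, so $M_0=O_P(\sqrt K)$. Whp, therefore, $|M_0|$ never reaches $K$. The bounds on $I$ follow from (19). ∎

At an idle time, (16) and Lemma 6(c) give $K\alpha_1(1-\alpha_1)\le O_P(R\sqrt K)$. Hence
$$\min(\alpha_1,|1-\alpha_1|)\preceq K^{-1/2}\quad\text{at all idle times}.\tag{20}$$
Since $K\lesssim h\bar u^2\lesssim m$, (11), (12) and Lemma 7 show that the number of edges formed is
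$$h-L=h(1-\Pi)+O_R(m/\sqrt K).\tag{21}$$

Let $C^*$ be the component being explored when $\alpha_1$ reaches $1/2$. Let $\tau$ be the first idle time from then on, or $\zeta$ if there is none.

**Lemma 8.** In Regime II, $e(C_1)\ge(1-\eta-o_P(1))h$.

In Regime I, whp $\tau<\zeta$ and $C^*=C_1$, and
$$\alpha_j(\tau)=1+O_R(K^{-1/2}),\qquad e(C_2)\preceq m/\sqrt K.$$
The components preceding $C_1$ number $O_R(1/\bar u)$, have $O_R(m/K)$ edges in total, and have total surplus $O_R(1)$.

*Proof.* In Regime II, $\pi(1-\eta)\le\eta+o(1)$, so the claim follows from (20) and (21). We turn to Regime I.

**The component $C^*$ is completed.** Put $\delta=T-1$ and suppose by symmetry that $\alpha_1(\zeta)=T$. By Lemma 6(b), (4) and (18), at time $\zeta$,
$$\begin{aligned}Q_1(\alpha_1)+Q_2(\alpha_2)&\le-K_1\delta+K_2(\Delta-\delta)+O_P(\sqrt K)\\&\le-\delta\Bigl(K-\frac{K_1K_2}H\Bigr)+K\delta^2+O_P(\sqrt K).\end{aligned}$$
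Since $K_j\le H$, the bracket is at least $K/2$. So (16) gives $\bar uI(\zeta)\gtrsim R\sqrt K$ whp. When $C^*$ was started, $\bar uI$ was $O_P(\sqrt K)$. Hence whp a later root is created, and $\tau<\zeta$. The estimate for $\alpha_j(\tau)$ follows from (20) and Lemma 7.

Let $\mathcal F$ be the set of components other than $C^*$ that are completed by time $\zeta$. We have just shown that $|\mathcal F|\gtrsim R\sqrt K\,h/m$ whp. These components are explored during clock intervals of length $O_R(K^{-1/2})$. Lemma 7 gives $a_1+a_2=O_P(K)$, and hence $\tilde Z=O_P(\sqrt K)$. With (21) we obtain
$$e(C^*)=(1+o_P(1))m,\qquad\sum_{C\in\mathcal F}e(C)\preceq\frac m{\sqrt K},\qquad\sum_{C\in\mathcal F}\operatorname{sp}(C)\preceq\sqrt K.\tag{22}$$

**Size-biased order.** The process has the same law if we sample the matching first. A non-idle ring on side $j$ then reveals the partner of the first active half-edge on side $j'$. An idle ring chooses a uniform unpaired half-edge on side $j$. Given the graph, components therefore appear in an order size-biased by $e(C)$. Realize this as the increasing order of conditionally independent exponential variables $\xi_C$ with rates $e(C)$.

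Put $t_0=\sqrt K/m$ and $\mathcal S=\{C:\xi_C\le t_0\}$. Since $\mathbb E|\mathcal S|\le ht_0$, whp $\mathcal S\subseteq\mathcal F\cup\{C^*\}$. Given a graph with $e(C_2)\ge R/t_0$, both $C_1$ and $C_2$ lie in $\mathcal S$ with probability at least $1-2e^{-R}$. So (22) gives $e(C_2)\preceq m/\sqrt K$, and then $C^*=C_1$ whp.

Put $t_1=R/m$. Whp $\xi_{C_1}\le t_1$. The expected number of components with $\xi_C\le t_1$ is at most $ht_1\lesssim R/\bar u$. Given the graph and $\mathcal S$, a component $C\in\mathcal S\setminus\{C_1\}$ has $\xi_C\le t_1$ with probability
$$\frac{1-\exp(-e(C)t_1)}{1-\exp(-e(C)t_0)}\le\frac{t_1}{t_0}\bigl(1+e(C_2)t_0\bigr)\preceq K^{-1/2}.$$
Markov's inequality and (22) finish the proof. ∎

## 5. Proof of Theorem 2

We work in Regime I and treat two cases together.

- **Weight case:** $Y=\omega(C_1)$, $\mu=\mu(\omega)$ and $J=m/K$, with $\lambda,c_v$ as in (1).
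- **Surplus case:** $Y=\operatorname{sp}(C_1)$, $\mu=\mu_{\rm sp}$ and $J=1$, with $\lambda=c_v=-1$.

In both cases $\sigma^2$ denotes the right side of (1), and $b_v=c_v-\lambda$.

**Lemma 9.** We have $\sum_{v\in V_j}b_vd_vp_v=0$, and
$$|\lambda|\lesssim J,\qquad|b_v|\lesssim J(1+D_v),\qquad\sum_{\rm light}D_vb_v^2\lesssim J^2K,\qquad\sum_{d_v=2}|b_v|D_v^2\lesssim JK.$$
In the weight case, $|\lambda|\lesssim J\bar u$.

*Proof.* In the surplus case $b_v=0$, and there is nothing to prove. In the weight case $b_v=\omega_v+\lambda_j(d_v-1)-\lambda_{j'}$, so the first identity restates the equations for $\lambda_1,\lambda_2$. By (2),
$$\nu_j=\frac{x_ju_{j'}}{x_{j'}u_j}\Bigl(1-\frac{K_j}H\Bigr),\qquad\text{so}\qquad1-\nu_1\nu_2\ge\frac K{2H}.\tag{23}$$
Also $|\bar\omega_j|\le1+\nu_j\lesssim\bar u/u_j$. With $y_j=\lambda_jx_j/u_j$, the equations become
$$y_{j'}=(1-K_j/H)\,y_j+O(m/H).$$
Hence $|y_j|\lesssim J$ and $|y_1-y_2|\lesssim JK/H$. This bounds $\lambda$.

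Next, $b_v=\omega_v+y_j\psi_v(1)+(y_j-y_{j'})u_{j'}/x_{j'}$, so
$$|b_v|\lesssim d_v+Jg_v+Ju_{j'}K/H.$$
By (2), $J\ge1/(4u_j)$, so $d_v\lesssim JD_v$. This gives the bound on $|b_v|$.

For the sum over light vertices, (3) gives $\sum_{\rm light}D_vd_v^2\lesssim m+J^2K\lesssim J^2K$. The other two terms are handled by Lemma 5 and by $\sum_{v\in V_j}D_vu_{j'}^2\le H$.

Finally, $\sum_{d_v=2}D_v^2\lesssim H$ by Lemma 5. So the last sum is $\lesssim H+JH|u_1-u_2|+JK\lesssim JK$. ∎

Define
$$f_v(\gamma,s)=b_v\Bigl(\frac{X_j(\gamma)}{X_j(s)}\Bigr)^{d_v}+\lambda r_v(\gamma,s)=c_v\Bigl(\frac{X_j(\gamma)}{X_j(s)}\Bigr)^{d_v}-\lambda\frac{\pi(\gamma)}{\pi(s)}.$$
Abbreviate $f_v(s)=f_v(1,s)$ and $\Psi_j(\alpha)=\mathcal I_j[f](1,\alpha)$. Put $T_-=1-K^{-1/3}$.

For light $v$ we have $|f_v|+|\partial f_v|\lesssim|b_v|+Jg_v$. For heavy $v$ the same quantity is $\lesssim J+JD_v^2(X_j(\gamma)/X_j(s))^{d_v}$. For $\gamma\in[T_-,T]$ and $k\in\{2,4\}$, direct integration gives, for large $K$,
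$$\mathbb E\Bigl[\Bigl(\frac{X_j(\gamma)}{X_j(T_v)}\Bigr)^{kd_v};\,T_v\le T\Bigr]\le\Bigl(\frac{X_j(\gamma)^k}{X_j(T)^{k-1}}\Bigr)^{d_v}\le e^{-D_v/2}.\tag{24}$$
So Lemmas 5 and 9 give, for these $\gamma$,
$$\sum_v\mathbb E\bigl[f_v(\gamma,T_v)^2+\partial f_v(\gamma,T_v)^2;\,T_v\le T\bigr]\lesssim J^2K.\tag{25}$$

**Lemma 10.** Put $\sigma_v^2=\mathbb E[f_v(T_v)^2;T_v\le1]$ and $\sigma_0^2=\lambda^2p^2\int_0^1(\varphi_1+\varphi_2)\pi^{-2}$. Then:

(a) $\sigma^2=\sigma_0^2+\sum_v\sigma_v^2$.

(b) $\lambda^2K+\sum_vb_v^2p_v\min(1,D_v)\lesssim\sigma^2\lesssim J^2K$.

(c) $\sum_v\mathbb E[f_v(T_v)^2;\,T_-\le T_v\le T]=o(\sigma^2+J^2)$.

(d) $\sum_v\mathbb E[f_v(T_v)^4;\,T_v\le1]\lesssim J^2\sigma^2\log^2K+J^4$.

*Proof.* (a) Expand
$$\sigma_v^2=\int_0^1\Bigl(\frac{c_vp_v}{X_j(s)^{d_v}}-\frac{\lambda p}{\pi(s)}\Bigr)^2D_vX_j(s)^{d_v-1}\,ds.$$
The first square gives $c_v^2p_v(1-p_v)$. We have $\sum_{v\in V_j}c_vd_vp_v=\lambda hp$ and $\int_0^1q\pi^{-2}=1/p-1$, so the cross terms sum to $-2\lambda^2hp(1-p)$. Finally,
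$$\sum_vD_vX_j(s)^{d_v-1}=hq(s)-\varphi_1(s)-\varphi_2(s),$$
so the last squares sum to $\lambda^2hp(1-p)-\sigma_0^2$.

(b), (c) Fix $v$ and let $l=p/(2+2D_v)$. On $W=[1-l,1+l]$ we have $\pi\asymp1$ and $X_j(s)^{d_v}\asymp p_v$. The density of $T_v$ there is $\asymp D_vp_v$. We claim that
$$\sigma_v^2\gtrsim lD_vp_v\sup_Wf_v^2.\tag{26}$$
The derivative of $\pi f_v$ is $p_vX_j(s)^{-d_v}$ times the affine function $c_v\pi\psi_v$. Let $S$ be the maximum modulus of this affine function on $W$. On one of the outer thirds of $[1-l,1]$, the affine function has constant sign and modulus $\gtrsim S$. Hence $\int_{1-l}^1(\pi f_v)^2\gtrsim l^3S^2$. Also
$$\sup_W|\pi f_v|\le\inf_{[1-l,1]}|\pi f_v|+O(lS).$$
These two bounds prove (26).

Now (b) follows from (a), (4), (25), (26) and $f_v(1)=b_v$. By (26), the vertices with $D_v\le K^{1/4}$ contribute $O(K^{-1/12}\sigma^2)$ to (c). There are $O(K)$ other vertices, and by (24) each contributes $O(J^2D_v^2e^{-D_v/2})$. This proves (c).

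(d) For $s\le1$ we have $|f_v(s)|\lesssim J+JD_v(x_j/X_j(s))^{d_v}$. If $D_v\le4\log K$, this is $O(J\log K)$. For the $O(K)$ other vertices, (24) gives
$$\mathbb E[f_v(T_v)^4;T_v\le1]\lesssim J^2\sigma_v^2+J^4D_v^4e^{-D_v/2}.$$
Summing over $v$ proves (d). ∎

**Proposition 11.** In both cases,
$$Y-\mu=\Psi_1(1)+\Psi_2(1)+\lambda pM_0(\tau)+O_R(J)+o_P(\sigma).$$

*Proof.* Evaluate all processes at $\tau$. In the weight case, every component satisfies $\omega(C)=\sum_{v\in C}b_v-\lambda(\operatorname{sp}(C)-1)$. So in both cases Lemmas 8 and 9 give
$$Y=\sum_{v\text{ awake}}b_v-\lambda Z+O_R(J).$$
Let $B_j(s)=\sum_{v\in V_j}b_v(1-X_j(s)^{d_v})$. By (5), (17) and $\bar uI_0\preceq1$,
$$Y=\sum_jB_j(\alpha_j)-\lambda\chi(\alpha_1,\alpha_2)+\sum_j\mathcal I_j[f](\alpha_j,\alpha_j)+\lambda\Pi M_0+O_R(J).$$
We now use $\alpha_j-1\preceq K^{-1/2}$ in each term.

*The terms $B_j$.* Lemma 9 gives $B_j'(1)=0$. On $[T_-,T]$,
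$$|B_j''|\lesssim\sum_{d_v\ge2}|b_v|D_v^2e^{-D_v/2}\lesssim JK.$$
For vertices of degree 2 and for heavy vertices, the last bound is immediate from Lemma 9. For the others, use Cauchy–Schwarz, Lemma 9 and (3). Thus $B_j(\alpha_j)=B_j(1)+O_R(J)$.

*The term $\chi$.* By (15), (4) and Lemma 7, $\chi(\alpha_1,\alpha_2)=\chi(1,1)+O_R(1)$. Moreover $B_1(1)+B_2(1)-\lambda\chi(1,1)=\mu$, because $\sum_{v\in V_j}d_v(1-p_v)=m$.

*The random terms.* We have $\lambda(\Pi-p)M_0\preceq J$. By (6), (7) and (25), replacing $\mathcal I_j[f](\alpha_j,\alpha_j)$ by $\Psi_j(\alpha_j)$ costs $O_R(K^{-1/2}\cdot J\sqrt K)$. By Doob's inequality and Lemma 10(c), $\Psi_j$ oscillates by $o_P(\sigma+J)$ on $[T_-,T]$. ∎

**Proof of Theorem 2(a).** The main terms in Proposition 11 are $O_P(J\sqrt K)$, by (25) and Lemma 7. The bound on $e(C_2)$ follows from Lemma 8, since $R$ is arbitrary.

**Proof of the CLTs.** By (15) and (4), $\mu_{\rm sp}=\chi(1,1)\in[K/6,K/2]$. By Lemma 10(b), $\sigma_{\rm sp}^2\asymp K$. So $\sigma\gg J\log K$ in both cases. Let $R$ grow so slowly that $R^CJ=o(\sigma)$ for every $C$. By Proposition 11 and Lemma 10(c), it suffices to treat the value at $\zeta$ of the martingale
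$$\mathcal M(\theta)=\sum_j\Psi_j\bigl(\alpha_j(\theta)\wedge T_-\bigr)+\lambda pM_0(\theta\wedge\tau).$$

The martingale CLT [JS, Ch. VIII, §3] gives $\mathcal M(\zeta)/\sigma\Rightarrow\mathcal N(0,1)$ under two conditions:

1. For every $\eta>0$, the expected sum of the squares of the jumps exceeding $\eta\sigma$ in modulus is $o(\sigma^2)$.
2. $\langle\mathcal M\rangle_\zeta/\sigma^2\to1$ in probability.

The first holds because the sum in Lemma 10(d) is $o(\sigma^4)$ and the jumps of $\lambda pM_0$ are $O(J)$.

For the second, note that the parts of $\mathcal M$ have no common jumps, and whp both clocks pass $T_-$. On that event,
$$\langle\mathcal M\rangle_\zeta=\sum_vW_v+\lambda^2p^2\langle M_0\rangle_\tau,\qquad W_v=\int_0^{T_v\wedge T_-}f_v(s)^2\frac{D_v}{X_j(s)}\,ds.$$
The $W_v$ are independent, and $\sum_v\mathbb EW_v=\sum_v\sigma_v^2+o(\sigma^2)$. The second moment of a compensator is at most four times that of its increasing process. Hence $\sum_v\mathbb EW_v^2=o(\sigma^4)$ by Lemma 10(d), and
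$$\sum_vW_v=\sum_v\sigma_v^2+o_P(\sigma^2).$$

By (15), (17) and Lemmas 6 and 7, both $Z$ and its compensator equal $\int_0^{\alpha_1}(\varphi_1+\varphi_2)+o_P(K)$, uniformly in time. Now $\langle M_0\rangle$ is the integral of $\Pi^{-2}$ against this compensator. We have $\Pi^{-2}=\pi(\alpha_1)^{-2}+o_P(1)$, and $\pi(\alpha_1)^{-2}$ is continuous, bounded and monotone. Integration by parts gives
$$\langle M_0\rangle_\tau=\int_0^1(\varphi_1+\varphi_2)\pi^{-2}+o_P(K).$$
The integral is at least $K/6$, so $\lambda^2p^2\langle M_0\rangle_\tau=(1+o_P(1))\sigma_0^2$. Lemma 10(a) now gives the second condition.

The example for the last sentence of Theorem 2(c) is in Section 7. ∎

## 6. Proof of Theorem 1

(a) Passing to subsequences, we may assume $\liminf p>0$ or $p\to0$. In the first case apply Theorem 2(a). In the second, $m\sim h$, and Lemma 8 with $\eta$ arbitrary gives $e(C_1)=h-o_P(h)$. Hence $e(C_2)=o_P(m)$ and
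$$|\omega(C_1)-\mu(\omega)|\le2(h-e(C_1))+2hp=o_P(m).$$

(b) We first show that, under the hypotheses of (b) and for fixed $\eta>0$,
$$\max(u_1,u_2)\ge\eta\quad\text{implies}\quad K\to\infty.\tag{27}$$
Say $u_2\ge\eta$. If $u_1\ge\eta/2$, Lemma 5 gives $K\gtrsim\eta^3\sum_{d_v\ne2}d_v$. Otherwise it gives $K\gtrsim\eta^2hu_1\ge\eta^3h/\max_vd_v$, since $u_2=F_1(u_1)\le u_1\max_vd_v$. This proves (27).

By (a) and a subsequence argument, we may assume $K=O(1)$. Then $\bar u\to0$ by (27), so $|\mu(\omega)|\le2m=o(h)$. It remains to prove $e(C_1)=o_P(h)$. We use a version of the ghost vertex from percolation theory.

Let *system $k$* be obtained by adding one vertex of degree $k$ to each side. In its matching, delete the two new vertices and rematch the freed half-edges uniformly. This produces the original BCM. Each component of that graph is either a component of system $k$, or lies in the union of the components of the two new vertices. Thus $e(C_1)\le2e(C_1^{(k)})$.

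Fix $\eta\in(0,1/4)$ and take the least $k$ with $\max_ju_j^{(k)}\ge\eta$. By monotonicity, any pair $(z_1,z_2)$ with $F_j(z_j)\ge z_{j'}$ for both $j$ lies below the largest fixed point. The pair $(1/4,1/4)$ has this property in system $h$. So $1\le k\le h$ for large $h$.

We have $K^{(k)}\to\infty$. If $k\le\sqrt h$, this follows from (27). If $k>\sqrt h$, it follows from (3) applied to a new vertex.

In this paragraph $u_j,H,K_j,\varphi_j$ refer to system $k$. Say $K_1\ge K_2$, and put $s_1=1/2$ and $s_2=1/2+2/H$. By (4), for large $K^{(k)}$ and both $j$,
$$(h+k)u_j\bigl(F_j^{(k)}(u_js_j)-u_{j'}s_{j'}\bigr)=\varphi_j(s_j)+H(s_j-s_{j'})\ge2.$$
Directly from the definition, $F_j^{(k-1)}\ge F_j^{(k)}-2/(h+k)$. Therefore $F_j^{(k-1)}(u_js_j)\ge u_{j'}s_{j'}$, and so $u_j^{(k-1)}\ge u_j^{(k)}/2$.

By minimality of $k$, $\max_ju_j^{(k)}<2\eta$, so $m^{(k)}\le8\eta h$. Part (a) gives $e(C_1)\le17\eta h$ whp. Since $\eta$ is arbitrary, the proof is complete. ∎

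## 7. Proofs of the corollaries

### Corollary 3

Under (H), each $F_j$ converges uniformly, by Scheffé's lemma. The limit of $F_2\circ F_1$ is concave, analytic on $(0,1)$, and not the identity. Hence $x_1,x_2$ converge to the limiting extinction probabilities. In particular, Theorem 1(b) recovers the theorem of [HKV].

Under the further hypotheses, both limits lie in $(0,1)$, and some degree at least 3 has positive limiting mass. So $K\asymp m\asymp|V_1|$.

The summands in (1) and in $\nu_j$ decay geometrically in $d_v$. By (23), $1-\nu_1\nu_2$ is bounded away from zero. Thus $\sigma^2/|V_1|$ converges. Since $\lambda\ge\lambda_2\ge1$, Lemma 10(b) shows that the limit is positive. By Theorem 2(a), whp $\mathscr C=C_1\cap V_1$, and Theorem 2(c) applies. ∎

### Corollary 4

Discard isolated vertices. The uniform limit of $F_1$ is concave, has derivative at most 1 at zero by Fatou's lemma, and is not the identity. Hence $\rho\to0$.

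The inequality $F_1(z)\ge(1+\varepsilon)z-z^2\sum_{d_v\ge3}d_v^3/(2h)$ gives $\rho\ge2\varepsilon h/\sum_{d_v\ge3}d_v^3$. Therefore
$$\sum_{d_v\ge3}D_v^3\gtrsim\frac{\varepsilon^3n}{(\mathbb E\mathsf D_n^3)^2}\to\infty,$$
and $K\to\infty$ by (3). Also $\mu(\omega)\ge h\rho(1-\rho)\gtrsim m$, so whp $C_1$ is also the largest component by number of vertices.

**(a) for the CM.** Subdividing edges preserves surplus, so this is Theorem 2(b).

**(b) for the CM.** Here $K_2=0$, so (23) gives $\lambda_1=\lambda_2=H/K\asymp J\rho$. Bounding $\mathbb P(\mathrm{Bin}\ge2)$ by $\mathbb E(\mathrm{Bin}-1)_+$ gives $K\le\varepsilon H$, so $H/K\to\infty$. For $v\in V_1$ with $d_v\ne2$ it follows that
$$|b_v|=|1+(d_v-2)H/K|\gtrsim JD_v.$$
The vertices with $d_v\neq2$ contribute $\gtrsim n\rho^3$ to $\Gamma$, and those of degree 2 contribute $O(n\rho^3)$. So Lemma 10(b) gives $\sigma^2\gtrsim J^2\Gamma$, and Theorem 2(c) applies.

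In each of the three listed cases, $\Gamma\gtrsim K$ for large $A$, by (3). In the power-law case, $K\lesssim n\rho^\beta$, while $\gtrsim n\rho^\beta$ vertices have $a<D_v\le A$.

**(c) for the CM.** Let $t\to\infty$ and put
$$\rho_0=t^{-1/3},\qquad N=\lceil t^{1/10}\rceil,\qquad d=\lceil\rho_0^{-1}\log N\rceil.$$
Take $t$ vertices of degree 3, $N$ hubs of degree $d$, and some leaves. The function
$$\Theta(z)=\frac{hF_1(z)}z=3t(2-z)+Nd\,\frac{1-(1-z)^{d-1}}z$$
does not depend on the number of leaves. Choose that number so that $h$ is even and $|h-\Theta(\rho_0)|\le1$. Then $h\sim6t$, and there are $(3+o(1))t$ leaves.

We have $\varepsilon=\Theta(0)/h-1\sim Nd^2/h\to0$ and $\mathbb E\mathsf D_n^3\asymp Nd^3/t$. Thus $\varepsilon^3n/(\mathbb E\mathsf D_n^3)^2\asymp N\to\infty$, and (B) holds.

Since $\Theta(\rho)=h$ and $\Theta'\le-3t$, we get $\rho=\rho_0+O(1/t)$. So $K\sim N\log N$. Each hub has $p_v\sim1/N$ and
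$$c_v=c:=1+dH/K\asymp J\log K.$$

Apply Proposition 11. Every non-hub, on either side, has $|f_v|\lesssim J\rho$ on $[0,1]$ and $\mathbb P(T_v\le1)\lesssim\rho$. Together the non-hubs contribute variance $O(J^2t\rho^3)=O(J^2)$. The $\lambda$-terms of the hubs and the term $\lambda pM_0(\tau)$ are $O_P(J\rho\sqrt K)=o_P(J)$. The same bounds and Lemma 10(a) give $\sigma\sim c$. By (5),
$$\frac{\omega(C_1)-\mu(\omega)}c=\sum_{\rm hubs}\bigl(p_v-1_{\{T_v>1\}}\bigr)+o_P(1)\Rightarrow1-\mathrm{Poisson}(1).$$
By convergence of types, no other normalization gives a nondegenerate normal limit. As $\sigma\asymp(m/K)\log K$, this also proves the last sentence of Theorem 2(c).

**Simple graphs.** We use the following theorem of Janson [J2]. Suppose $\sum d_v\asymp n$, $\sum d_v^2=O(n)$ and $\max d_v=o(\sqrt n)$. Start from the CM and repeatedly switch a *bad* edge (a loop or a parallel edge) with a uniformly random other edge. Whp no new bad edge is created, and the process ends after $O_P(1)$ switchings. The result is within $o(1)$ of the uniform simple graph in total variation.

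These hypotheses follow from (B), since $(\max_vd_v)^2/n\le n^{-1/3}(\mathbb E\mathsf D_n^3)^{2/3}\to0$.

Whp the random partner edges can be coupled to independent uniform edges of the CM. Every component has $o_P(h)$ edges. So whp the partners lie in distinct components, none of which is $C_1$ or contains a bad edge. These components precede $C_1$ in a size-biased order. By Lemma 8, they have $O_P(m/K)$ edges and surplus $O_P(1)$ in total.

Deleting a bad edge disconnects nothing, so each switching merges the partner's component into that of the bad edge. The size of the giant therefore changes by $O_P(m/K)$, and its surplus changes by $O_P(1)$. All other components still have $o_P(m)$ edges. These changes are negligible in (a), (b) and (c). ∎
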